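\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\f}{\infty}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\lge}{\succcurlyeq}

\begin{document}
\title[Horseshoes and critical values]{Horseshoes and critical values for the $\beta$-transformation with a hole at $0$}
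\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37B10, 28A78; Secondary: 37E05, 68R15}

\begin{abstract}
For $\beta\in(1,2]$, let $\tau(\beta)$ be the value of $t$ at which the set of points whose orbit under $x\mapsto\beta x\pmod 1$ avoids $(0,t)$ ceases to have positive Hausdorff dimension. Allaart and Kong computed $\tau$ by means of Farey words. They deduced that $\tau$ is left continuous, has right-hand limits and no downward jumps, and is real-analytic, convex and strictly decreasing on each component of an open set whose complement has Hausdorff dimension zero. We give a short proof of this theorem that uses no Farey words, no renormalization and no explicit formula for $\tau$. The continuity properties hold because $\tau$ is a supremum over horseshoes. The exceptional set is small, even in packing dimension, because at all but countably many exceptional bases the expansion of $1$ has zero entropy. We then recover the value of $\tau(\beta)$ for every $\beta$, and the list of discontinuities, from two lemmas on substitutions.
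\end{abstract}

\keywords{$\beta$-transformation, survivor set, horseshoe, topological entropy, substitution, Hausdorff dimension}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Open dynamical systems, in which an orbit is discarded once it meets a prescribed hole, go back to Pianigiani and Yorke \cite{PY}. A basic question is how large the hole can be before the set of surviving points becomes negligible. For the doubling map with a hole $(0,t)$, Urba\'nski \cite{U} showed that the dimension of this set is a devil's staircase in $t$. For the same map, Glendinning and Sidorov \cite{GS} described the holes $(a,b)$ that leave a set of positive dimension.

Kalle, Kong, Langeveld and Li \cite{KKLL} took up the question for the map $T_\beta(x)=\beta x\pmod 1$ on $[0,1)$, where $\beta\in(1,2]$. They studied the \emph{survivor set}
\[
K_\beta(t):=\set{x\in[0,1): T_\beta^n(x)\notin(0,t)~\forall n\ge0},\qquad t\in[0,1),
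\]
and asked for the \emph{critical value}
\[
\tau(\beta):=\sup\set{t:\dim_H K_\beta(t)>0}.
\]
Allaart and Kong \cite{AK1} answered the question. Our purpose is to give a simpler proof of their main theorem, which we state with the small addition of packing dimension in (iii).

\begin{main}\label{main:1}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item The function $\tau$ is left continuous on $(1,2]$, has a right-hand limit $\tau(\beta+)$ at every $\beta\in(1,2)$, and has only countably many discontinuities.
\item We have $\tau(\beta+)\ge\tau(\beta)$ for all $\beta\in(1,2)$.
\item There is an open set $O\subset(1,2)$ such that $(1,2]\setminus O$ has zero packing dimension, hence zero Hausdorff dimension, and $\tau$ is real-analytic, strictly convex and strictly decreasing on every connected component of $O$.
\end{enumerate}
\end{main}

In \cite{AK1} this theorem comes at the end of a complete computation of $\tau$. One constructs a semigroup of substitutions of Farey words, splits $(1,2]$ into sets of four types, evaluates $\tau$ on each, estimates the dimensions of three of them, and checks continuity case by case. The sequel \cite{AK2} treats all $\beta>1$ and streamlines several steps, but follows the same route.

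We prove Theorem \ref{main:1} without computing $\tau$. There are two observations. First, $\tau(\beta)$ is the supremum of the leftmost points of the horseshoes of $T_\beta$. A horseshoe persists when $\beta$ is increased or slightly decreased, and its points move at bounded speed. This gives (i) and (ii). Second, consider the orbit of $1$. If it falls into the critical hole, then finitely many digits of the expansion of $1$ determine an expansion of $\tau(\beta)$, so that $\tau$ is locally a fixed power series in $1/\beta$, apart from countably many bases. If it does not, then the expansion of $1$ lies in the critical survivor set, which has zero entropy, and such bases form a set of dimension zero. This gives (iii).

The results of \cite{AK1} also include the value of $\tau(\beta)$ for each $\beta$, and we recover this as well. Let $\si$ be the left shift on $\Sigma:=\set{0,1}^\N$, put $\pi_\beta(x):=\sum_{i\ge1}x_i\beta^{-i}$, and let $\de(\beta)$ be the \emph{quasi-greedy expansion} of $1$: the lexicographically largest $x\in\Sigma$ not ending in $0^\f$ with $\pi_\beta(x)=1$. Following Komornik, Steiner and Zou \cite{KSZ}, we use the substitutions
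\[
L:\ 0\mapsto0,\ 1\mapsto10;\qquad M:\ 0\mapsto01,\ 1\mapsto10;\qquad R:\ 0\mapsto01,\ 1\mapsto1.
\]
Let $\cS$ be the set of finite words over $\set{L,M,R}$, including the empty word, which act by composition. Let $\cS M$ be the set of those ending in $M$. Each of $L,M,R$ maps $01$ to a longer word beginning with $01$, and likewise for $10$. So every $\om\in\set{L,M,R}^\N$ defines two sequences
\[
\om(01):=\lim_{n\to\f}\om_1\cdots\om_n(01),\qquad \om(10):=\lim_{n\to\f}\om_1\cdots\om_n(10).
\]

\begin{definition}\label{def:basic}
For $\psi\in\cS M$, define bases $\beta_\ell^\psi<\beta_*^\psi<\beta_r^\psi$ by
\[
0\de(\beta_\ell^\psi)=\psi(0^\f),\qquad 0\de(\beta_*^\psi)=\psi(010^\f),\qquad 0\de(\beta_r^\psi)=\psi(01^\f).
\]
(Their existence is checked in Section \ref{sec:values}.) We call $I^\psi:=[\beta_\ell^\psi,\beta_*^\psi]$ a \emph{basic interval}.
\end{definition}

\begin{main}\label{main:2}\mbox{}
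\begin{enumerate}[{\rm(i)}]
\item The basic intervals are pairwise disjoint, and the complement of their union in $(1,2]$ has zero packing dimension. For $\beta\in I^\psi$ we have $\tau(\beta)=\pi_\beta(\si\psi(10^\f))$.
\item If $\beta$ lies in no basic interval, then $0\de(\beta)=\om(01)$ for a unique $\om\in\set{L,M,R}^\N$ not ending in $L^\f$, and $\tau(\beta)=\pi_\beta(\si\om(10))$.
\item The discontinuities of $\tau$ are exactly the points $\beta=\beta_r^\psi$ with $\psi\in\cS M$. At such a point,
\[
\tau(\beta)=\pi_\beta(\si\psi(101^\f))<\pi_\beta(\si\psi(1^\f))=\tau(\beta+).
\]
\end{enumerate}
\end{main}

\begin{example}
For $\psi=M$ we get $\tau(\beta)=\pi_\beta(0(01)^\f)=1/(\beta(\beta^2-1))$ on an interval that starts at the golden ratio. For $\om=R^\f$ we get $\tau(2)=\pi_2(01^\f)=1/2$. For $\om=M^\f$, the sequence $\om(01)$ is the Thue--Morse sequence and $\om(10)$ is its reflection. Then $\beta$ is the Komornik--Loreti constant, and $\tau(\beta)=\frac1{\beta-1}-1$.
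\end{example}

Several of our ingredients have a history. That positive entropy is carried by horseshoes is a principle due to Misiurewicz and Szlenk \cite{MS}. Proposition \ref{prop:horseshoe} is a known instance of it, close to the continuity of entropy for maps with holes \cite{U,R}. We give it a direct counting proof, in the spirit of Hofbauer's Markov diagrams \cite{H}. Lemma \ref{lem:constant} is a relative of \cite[Lemma 3.7]{KKLL}. Bounding a set of parameters by a set in the dynamical space is a familiar device (cf.~\cite{T}), and it is well known that expansions of zero entropy form a set of dimension zero (cf.~\cite{MM}). What we believe to be new is that these general facts suffice for Theorem \ref{main:1}. The renormalization behind Theorem \ref{main:2} is that of Labarca and Moreira \cite{LM}, in the form given in \cite{KSZ}, and we claim no novelty for it. None of these results is assumed: the proofs of both theorems use only the classical Lemma \ref{lem:parry} and textbook facts on dimension \cite{F}.

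The paper is organized as follows. Section \ref{sec:horseshoes} introduces a symbolic version of the critical value, and Section \ref{sec:regularity} completes the proof of Theorem \ref{main:1}. Theorem \ref{main:2} is proved in Section \ref{sec:values}. In Section \ref{sec:farey} we translate it into the Farey word notation of \cite{AK1}.

\section{Lexicographic subshifts and horseshoes}\label{sec:horseshoes}

In this section we establish the symbolic facts on which Theorem \ref{main:1} rests. We give $\Sigma$ the product topology and the lexicographic order $\prec$, which we also use for words of equal length. A \emph{cylinder}, the set of sequences with a given prefix, is both an open set and an order interval. Every nonempty subset of $\Sigma$ has a supremum, which is the limit of a non-decreasing sequence of its elements.

For a closed set $X\subset\Sigma$ with $\si(X)\subset X$, let $B_n(X)$ be the set of words of length $n$ that begin, or equivalently occur in, a sequence of $X$. The \emph{entropy} of $X$ is $h(X):=\lim_n\frac1n\log\#B_n(X)$, with $h(\emptyset):=0$. We will work with the sets
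\[
X(a,b):=\set{x\in\Sigma: a\lle\si^n(x)\lle b~\forall n\ge0},\qquad a,b\in\Sigma.
\]

\subsection{Greedy and quasi-greedy expansions}
The following facts are classical; see \cite{P,BK}.

\begin{lemma}\label{lem:parry}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item The map $\de$ is a strictly increasing, left continuous bijection from $(1,2]$ onto the set of $d\in\Sigma$ that do not end in $0^\f$ and satisfy $\si^n(d)\lle d$ for all $n\ge0$.
\item The map $\pi_\beta$ is a strictly increasing bijection from
$D_\beta:=\set{x\in\Sigma:\si^n(x)\prec\de(\beta)~\forall n\ge0}$
onto $[0,1)$, and $T_\beta\circ\pi_\beta=\pi_\beta\circ\si$ on $D_\beta$.
\end{enumerate}
\end{lemma}

\subsection{The symbolic critical value}

\begin{definition}
Given two different words $p,q$ of equal length, the \emph{horseshoe} $H(p,q)$ is the set of all shifts of sequences in $\set{p,q}^\N$. It is compact, so it has a smallest and a largest element. For $b\in\Sigma$ put
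\[
\theta(b):=\sup\set{\min H: H\text{ is a horseshoe with }\max H\prec b},
\]
where $\sup\emptyset:=0^\f$. Clearly $\theta$ is non-decreasing.
\end{definition}

\begin{proposition}\label{prop:horseshoe}
For $a,b\in\Sigma$ the following are equivalent:
\begin{enumerate}[{\rm(i)}]
\item $a\prec\theta(b)$;
\item $X(a,b)$ contains a horseshoe;
\item $h(X(a,b))>0$.
\end{enumerate}
In particular, $h(X(\theta(b),b))=0$.
\end{proposition}

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are immediate. Assume that $X:=X(a,b)$ has positive entropy. For any word $w$ we have
\begin{equation}\label{eq:convex}
wx,\ y,\ wz\in X\quad\text{and}\quad x\lle y\lle z\qquad\Longrightarrow\qquad wy\in X,
\end{equation}
since each shift of $wy$ is a shift of $y$ or lies between the corresponding shifts of $wx$ and $wz$.

Fix $n$ with $h(X)>(\log2)/n$, and call the elements of $B_n(X)$ \emph{blocks}. For a block $c$, a \emph{$c$-loop} is a word $w$ beginning with $c$ such that $wy\in X$ for every $y\in X$ beginning with $c$.

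\emph{Claim}: for some block $c$ there are two different $c$-loops of the same length.

Suppose not, and consider a word $w_1\ldots w_k\in B_{kn}(X)$, where the $w_j$ are blocks. The \emph{options} at index $j$ are the blocks $c$ with $w_1\ldots w_{j-1}c\in B_{jn}(X)$. Call $j$ \emph{inner} if $w_j$ is neither the smallest nor the largest option. In that case \eqref{eq:convex} gives $w_1\ldots w_{j-1}y\in X$ for every $y\in X$ beginning with $w_j$. So if $j$ is inner and $w_i=w_j=c$ with $i<j$, then $w_i\ldots w_{j-1}$ is a $c$-loop, and is therefore determined by $c$ and $j-i$.

Now record, for each block $c$, the first and the last inner index at which $c$ occurs, if there are any. Record also, for each index $j$, whether $w_j$ is the largest option. The first record determines $w_j$ for all $j$ in the range of a recorded pair, and these ranges contain all inner indices. The second record then determines the remaining blocks from left to right. Hence
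\[
\#B_{kn}(X)\le(k^2+1)^{2^n}\,2^k\qquad\forall k\ge1.
\]
This gives $h(X)\le(\log 2)/n$, a contradiction, and proves the claim.

Let $p\prec q$ be $c$-loops of the same length, and take $y\in X$ beginning with $c$. By induction, $wy\in X$ for every finite concatenation $w$ of $p$'s and $q$'s. As $X$ is closed, $H(p,q)\subset X$. Let $H:=H(pq,qp)$. Every $x\in H$ is a shift of a concatenation containing infinitely many $p$'s and infinitely many $q$'s. Changing a late $p$ to $q$ gives a larger element of $X$, and changing a late $q$ to $p$ gives a smaller one. Thus $a\prec x\prec b$. In particular $a\prec\min H$ and $\max H\prec b$, which proves (i).
\end{proof}

If $b\succ10^\f$, then $X(0^\f,b)$ contains $H(0^k0,0^k1)$ for large $k$. So Proposition \ref{prop:horseshoe} gives
\begin{equation}\label{eq:positive}
\theta(b)\succ0^\f\qquad\text{for all }b\succ10^\f.
\end{equation}

\begin{lemma}\label{lem:constant}
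If $\si^m(b)\prec\theta(b)$ for some $m\ge0$, then $\theta$ is constant on a cylinder containing $b$.
\end{lemma}

\begin{proof}
Choose a horseshoe $H_0$ with $\max H_0\prec b$ and $\si^m(b)\prec a:=\min H_0$. Both inequalities remain true for all $b'$ in some cylinder $C$ containing $b$. For $b'\in C$ we therefore have
\[
\theta(b')=\sup\set{\min H:\ \min H\lge a,\ \max H\prec b'}.
\]
A horseshoe $H$ with $\min H\lge a$ cannot meet $C$, because $\si^m$ maps $C$ below $a$. So $\max H$ lies either below or above the whole of $C$, and the condition $\max H\prec b'$ does not depend on $b'\in C$.
\end{proof}

\section{Regularity of the critical value function}\label{sec:regularity}

In this section we prove Theorem \ref{main:1}. Let $\cH_\beta$ be the family of horseshoes $H$ with $\max H\prec\de(\beta)$. It is nonempty by \eqref{eq:positive}, and its members are subsets of $D_\beta$.

\begin{proposition}\label{prop:sup}
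For every $\beta\in(1,2]$,
\[
\tau(\beta)=\sup_{H\in\cH_\beta}\pi_\beta(\min H)=\pi_\beta\big(\theta(\de(\beta))\big).
\]
\end{proposition}

\begin{proof}
Let $H=H(p,q)\in\cH_\beta$ and $t=\pi_\beta(\min H)$. By Lemma \ref{lem:parry}(ii), $K_\beta(t)$ contains $\pi_\beta(\set{p,q}^\N)$. This is a self-similar set made of two disjoint copies of itself, so it has positive dimension. Hence $\tau(\beta)\ge\pi_\beta(\min H)$.

Conversely, suppose $\dim_HK_\beta(t)>0$. Write $t=\pi_\beta(a)$ with $a\in D_\beta$, and put $X:=X(a,\de(\beta))$. Apart from the countably many points whose orbit hits $0$, the set $K_\beta(t)$ lies in $\pi_\beta(X)$. The latter is covered by $\#B_n(X)$ intervals of length $\beta^{-n}/(\beta-1)$, so $h(X)>0$. By Proposition \ref{prop:horseshoe} some $H\in\cH_\beta$ has $\min H\succ a$, and then $\pi_\beta(\min H)>t$.

This proves the first equality. The second holds since $\pi_\beta$ is continuous on $\Sigma$ and increasing on $D_\beta$.
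\end{proof}

\begin{lemma}\label{lem:dimension}
Let $Z$ be the set of $\beta\in(1,2]$ for which $\de(\beta)$ belongs to some set $X(a,b)$ of zero entropy. Then $\dim_PZ=0$.
\end{lemma}

\begin{proof}
Fix $\ga\in(1,2)$ and $\ep>0$. If $\ga\le\beta<\beta'$ and $\de(\beta),\de(\beta')$ share their first $m$ digits, then the identity $\beta=\sum_i\de_i(\beta)\beta^{1-i}$ and its analogue for $\beta'$ give
\begin{equation}\label{eq:diameter}
\beta'-\beta\le\sum_{i>m}\ga^{1-i}=\frac{\ga^{1-m}}{\ga-1}.
\end{equation}
For $n\ge1$ and $F\subset\set{0,1}^n$ with $\#F\le\ga^{\ep n}$, put $Z_F:=\set{\beta\in[\ga,2]:\de(\beta)\in F^\N}$. By \eqref{eq:diameter}, for each $k$ the set $Z_F$ is covered by at most $\ga^{\ep kn}$ sets of diameter at most $\ga^{1-kn}/(\ga-1)$. So its upper box dimension is at most $\ep$.

There are countably many sets $Z_F$, and they cover $Z\cap[\ga,2]$: if $\de(\beta)\in X$ and $h(X)=0$, take $F=B_n(X)$ with $n$ large. Hence $\dim_P(Z\cap[\ga,2])\le\ep$. Now let $\ep\searrow0$ and $\ga\searrow1$.
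\end{proof}

\begin{proof}[Proof of Theorem \ref{main:1}]
Fix $\ga\in(1,2)$ and put $\kappa:=(\ga-1)^{-2}$. For $x\in\Sigma$ and $\beta\ge\ga$ we have $|\frac{d}{d\beta}\pi_\beta(x)|\le\sum_i i\ga^{-i-1}=\kappa$. So for each horseshoe $H$ the function $g_H(\beta):=\pi_\beta(\min H)+\kappa\beta$ is continuous and non-decreasing on $[\ga,2]$. By Proposition \ref{prop:sup},
\[
g(\beta):=\tau(\beta)+\kappa\beta=\sup_{H\in\cH_\beta}g_H(\beta).
\]
The family $\cH_\beta$ grows with $\beta$, so $g$ is non-decreasing on $[\ga,2]$. Since $\de$ is left continuous, each $H\in\cH_\beta$ also belongs to $\cH_{\beta'}$ for all $\beta'<\beta$ close to $\beta$. For $\beta>\ga$ this gives $g(\beta-)\ge g_H(\beta)$ for all $H\in\cH_\beta$, and so $g(\beta-)=g(\beta)$. Thus, on $(\ga,2]$, the function $\tau$ differs from a left continuous non-decreasing function by a linear one. As $\ga$ was arbitrary, (i) and (ii) follow.

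For (iii), let $O$ be the set of points of $(1,2)$ near which $\theta\circ\de$ is constant. It is open. On each of its components $\theta\circ\de$ is a fixed sequence $a$, and $a\ne0^\f$ by \eqref{eq:positive}. There $\tau(\beta)=\sum_ia_i\beta^{-i}$, which is real-analytic, strictly convex and strictly decreasing.

Now take $\beta\in(1,2]\setminus O$ and put $b:=\de(\beta)$. If $\si^m(b)\prec\theta(b)$ for some $m$, then by Lemma \ref{lem:constant} the function $\theta\circ\de$ is constant on an interval $\de^{-1}(C)$ containing $\beta$, where $C$ is a cylinder. Since $\beta\notin O$, it is an endpoint of this (possibly degenerate) interval. There are only countably many such points. Otherwise $\theta(b)\lle\si^m(b)\lle b$ for all $m$, that is, $b\in X(\theta(b),b)$. Then $\beta\in Z$ by Proposition \ref{prop:horseshoe}. So Lemma \ref{lem:dimension} completes the proof.
\end{proof}

\begin{remark}
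The proof works equally well for $\beta\in(1,N]$ with the alphabet $\set{0,\ldots,N-1}$. The number of blocks becomes at most $N^n$, and the bounds on sums of digits, including $\kappa$ and \eqref{eq:diameter}, acquire a factor $N-1$. So Theorem \ref{main:1} holds on $(1,\f)$, as was first shown in \cite{AK2}.
\end{remark}

\section{Critical values in the basic intervals and their complement}\label{sec:values}

In this section we prove Theorem \ref{main:2}. For $\ph\in\cS$ the word $\ph(0)$ begins with $0$ and $\ph(1)$ begins with $1$. Hence $\ph$ is continuous and strictly increasing on $\Sigma$. Exchanging the digits $0$ and $1$ reverses the order, exchanges $L$ and $R$, and fixes $M$; we refer to this as \emph{symmetry}.

\subsection{Properties of the substitutions}
The first lemma will produce horseshoes, and the second will exclude them.

\begin{lemma}\label{lem:image}
For $\ph\in\cS$ and $a,b\in\Sigma$ we have $\ph(X(a,b))\subset X\big(\si\ph(1a),\si\ph(0b)\big)$.
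\end{lemma}

\begin{proof}
By induction we may assume $\ph\in\set{L,M,R}$, and by symmetry it is enough to check the upper bound. Let $x\in X(a,b)$. A shift of $\ph(x)$ has the form $\ph(y)$ or $c\,\ph(y)$, where $y\lle b$ is a shift of $x$ and $c$ is a digit, with $c=0$ if $\ph=L$. Note that $0z\lle z\lle1z$ for all $z\in\Sigma$. So for $\ph=L$ the shift is at most $L(b)=\si L(0b)$, and for $\ph\in\set{M,R}$ it is at most $1\ph(b)=\si\ph(0b)$.
\end{proof}

For $u$ beginning with $0$ and $v$ beginning with $1$, put
\[
Y(u,v):=\set{x\in\Sigma:\text{there is no $n\ge0$ with }u\prec\si^n(x)\prec v}.
\]
Observe that $X(a,b)\subset Y(0b,1a)$.

\begin{lemma}\label{lem:countable}
If $Y(u,v)$ is countable, then so is $Y(\ph(u),\ph(v))$ for every $\ph\in\cS$.
\end{lemma}

\begin{proof}
Again we may assume $\ph\in\set{L,M,R}$. Let $x\in Y(\ph(u),\ph(v))$ be non-constant. We show that some shift of $x$ equals $\ph(y)$ for some $y\in\Sigma$. Then $y\in Y(u,v)$ since $\ph$ is strictly increasing, and the lemma follows. Note that no shift of $x$ lies strictly between $\ph(01^\f)$ and $\ph(10^\f)$.

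For $\ph=L$ these bounds are $(01)^\f$ and $10^\f$, so $011$ does not occur in $x$. From its first $0$ on, $x$ is thus a concatenation of the words $0$ and $10$. The case $\ph=R$ is symmetric.

For $\ph=M$ the bounds are $01(10)^\f$ and $10(01)^\f$, so the words $01(10)^k11$ and $10(01)^k00$ do not occur in $x$ for any $k\ge0$. Pass to a shift of $x$ beginning with $01$ or $10$. The case $k=0$ shows that it contains neither $111$ nor $000$. The cases $k\ge1$ then show that $00$ and $11$ occur in it alternately. Hence all their occurrences start at positions of the same parity, and a shift of $x$ is a concatenation of the words $01$ and $10$.
\end{proof}

Write $u_\beta:=0\de(\beta)$ and $v_\beta:=1\theta(\de(\beta))$. Then $v_\beta$ is non-decreasing in $\beta$, and $\tau(\beta)=\pi_\beta(\si(v_\beta))$ by Proposition \ref{prop:sup}.

\begin{proposition}\label{prop:bounds}
Let $\ph\in\cS$ and $\beta\in(1,2]$.
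\begin{enumerate}[{\rm(i)}]
\item We have $u_\beta\succ\ph(010^\f)$ if and only if $v_\beta\succ\ph(10^\f)$.
\item If $u_\beta\lle\ph(01^\f)$, then $v_\beta\lle\ph(101^\f)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose $u_\beta\succ\ph(010^\f)$. By continuity, $u_\beta\lge\ph(0b)$ for some $b\succ10^\f$. By \eqref{eq:positive}, $X(0^\f,b)$ contains a horseshoe $H(p,q)$. By Lemma \ref{lem:image}, $X(\si\ph(10^\f),\de(\beta))$ contains the horseshoe $H(\ph(pq),\ph(qp))$. So $v_\beta\succ\ph(10^\f)$ by Proposition \ref{prop:horseshoe}.

Next let $(u,v)$ be either $(010^\f,10^\f)$ or $(01^\f,101^\f)$. Then $Y(u,v)$ is countable. Indeed, in the first case each of its elements avoids the word $01$ or ends in $010^\f$, and the second case is symmetric. If $u_\beta\lle\ph(u)$, then $X(\si\ph(v),\de(\beta))\subset Y(\ph(u),\ph(v))$. By Lemma \ref{lem:countable} this set is countable, so it contains no horseshoe, and $v_\beta\lle\ph(v)$. This proves the rest of (i), and (ii).
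\end{proof}

\subsection{Tree structure of the basic intervals}
Direct substitution gives
\begin{equation}\label{eq:chain}
\begin{split}
010^\f=L(010^\f)&\prec L(01^\f)=M(0^\f)\prec M(010^\f)\\
&\prec M(01^\f)=R(010^\f)\prec R(01^\f)=01^\f,
\end{split}
\end{equation}
and, by symmetry,
\begin{equation}\label{eq:chain2}
L(101^\f)=M(10^\f),\qquad M(1^\f)=R(10^\f).
\end{equation}

We first check Definition \ref{def:basic}. If $b\in\set{10^\f,1^\f}$, then $0b\in X(0^\f,b)$. So by Lemma \ref{lem:image}, $\si\ph(0b)$ is at least as large as all its shifts, for any $\ph\in\cS$. For $\psi=\ph M$ this applies to each of $\psi(0^\f)=\ph L(01^\f)$, $\psi(010^\f)$ and $\psi(01^\f)$, and none of them ends in $0^\f$. Thus the three bases exist by Lemma \ref{lem:parry}(i).

For $\ph\in\cS$ put
\[
U^\ph:=\set{\beta\in(1,2]:\ph(010^\f)\prec u_\beta\lle\ph(01^\f)}.
\]
For the empty word this is $(1,2]$. Applying $\ph$ to \eqref{eq:chain} shows that if $U^\ph=(\alpha,\alpha']$ and $\psi=\ph M$, then $\alpha<\beta_\ell^\psi<\beta_*^\psi<\beta_r^\psi<\alpha'$ and
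\begin{equation}\label{eq:tree}
U^{\ph L}=(\alpha,\beta_\ell^\psi],\qquad U^{\ph M}=(\beta_*^\psi,\beta_r^\psi],\qquad U^{\ph R}=(\beta_r^\psi,\alpha'].
\end{equation}
The remaining part of $U^\ph$ is $(\beta_\ell^\psi,\beta_*^\psi]$. By Proposition \ref{prop:bounds},
\begin{equation}\label{eq:prefix}
\beta\in U^\ph\quad\Longrightarrow\quad u_\beta\text{ begins with }\ph(01)\text{ and }v_\beta\text{ begins with }\ph(10).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main:2}]
By iterating \eqref{eq:tree} we see that each $\beta\in(1,2]$ satisfies exactly one of two alternatives. Either it lies in a unique interval $(\beta_\ell^\psi,\beta_*^\psi]$, or there is a unique $\om\in\set{L,M,R}^\N$ such that $\beta\in U^{\om_1\cdots\om_n}$ for all $n$. In the second case we call $\om$ the \emph{address} of $\beta$, and \eqref{eq:prefix} gives
\begin{equation}\label{eq:address}
u_\beta=\om(01),\qquad v_\beta=\om(10).
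\end{equation}

(ii) An address cannot have the form $\ph L^\f$, since this would give $u_\beta=\ph(010^\f)$ and so $\beta\notin U^\ph$. Every other $\om$ is the address of some base, because the left endpoints of the nested intervals $U^{\om_1\cdots\om_n}$ then increase infinitely often. As $\de$ is injective, (ii) follows from \eqref{eq:address}.

(i) The right endpoint of $U^\ph$ has address $\ph R^\f$, so there $v_\beta=\ph(101^\f)$. In particular, for $\psi=\ph M$ the point $\beta_\ell^\psi$ has address $\ph LR^\f$. These addresses are distinct, so the closed intervals $I^\psi$ are pairwise disjoint. By \eqref{eq:chain2} we have $v_\beta=\psi(10^\f)$ at $\beta=\beta_\ell^\psi$, and by Proposition \ref{prop:bounds}(i) we have $v_\beta\lle\psi(10^\f)$ at $\beta=\beta_*^\psi$. By monotonicity, $v_\beta=\psi(10^\f)$ throughout $I^\psi$, which is the stated formula.

Suppose $\beta$ has address $\om$, and let $\beta'<\beta$. Since $u_{\beta'}\ne u_\beta$, by \eqref{eq:prefix} the point $\beta'$ lies to the left of $U^\ph$ for some prefix $\ph$ of $\om$. Then $v_{\beta'}\lle\ph(10^\f)\prec v_\beta$ by Proposition \ref{prop:bounds}(i). So $\beta$ is not in the set $O$ from the proof of Theorem \ref{main:1}. Hence $O\subset\bigcup_\psi I^\psi$, and the dimension statement follows from that proof.

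(iii) By Theorem \ref{main:1}(i) we need only consider right-hand limits at points $\beta<2$. We have $\tau(\beta+)=\pi_\beta(\si(v_{\beta+}))$, where $v_{\beta+}:=\lim_{\beta'\searrow\beta}v_{\beta'}$. If $\beta\in[\beta_\ell^\psi,\beta_*^\psi)$, then $v_{\beta+}=v_\beta$ by (i). If $\beta$ has an address $\om$ not ending in $R^\f$, then it is interior to every $U^{\om_1\cdots\om_n}$, and $v_{\beta+}=v_\beta$ by \eqref{eq:prefix}. The addresses ending in $R^\f$ belong to $2$ and to the points $\beta_\ell^\psi,\beta_r^\psi$. So only the points $\beta_*^\psi$ and $\beta_r^\psi$ remain.

Each of these is the left endpoint of an interval $U^\ph$, and therefore of all $U^{\ph L^n}$. So $v_{\beta+}=\lim_n\ph L^n(10)=\ph(10^\f)$ by \eqref{eq:prefix}. For $\beta=\beta_*^\psi$ we have $\ph=\psi$, and again $v_{\beta+}=v_\beta$. For $\beta=\beta_r^\psi$ with $\psi=\chi M$ we have $\ph=\chi R$. Then $v_{\beta+}=\psi(1^\f)$ by \eqref{eq:chain2}, while $v_\beta=\psi(101^\f)$. Write $\psi(1)=1w$. Since $\psi(01^\f)=0\de(\beta)$,
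\begin{equation}\label{eq:jump}
\tau(\beta)=\pi_\beta(w0\de(\beta))=\pi_\beta(w10^\f)<\pi_\beta((w1)^\f)=\tau(\beta+).
\end{equation}
This completes the proof.
\end{proof}

\section{Farey words and the formulas of Allaart and Kong}\label{sec:farey}

In this section we check that Theorem \ref{main:2} contains the description of $\tau$ in \cite{AK1}. Only a change of notation is involved; it was pointed out in \cite[Remark 2.6]{AK2}.

Let $L'$ be the substitution $0\mapsto0$, $1\mapsto01$. The non-degenerate \emph{Farey words} are the images of $01$ under all compositions of $L'$ and $R$ (see \cite[Propositions 2.3 and 2.9]{CIT}). Let $S$ be a word beginning with $0$ and ending in $1$, and let $A$ be its largest cyclic permutation. Write $S^-$ and $A^+$ for these words with the last digit changed. For a word or sequence $x=x_1x_2\ldots$, put $x_0:=1-x_1$. Then $\Phi_S(x)$ is obtained by replacing each $x_j$, $j\ge1$, with $A$, $A^+$, $S^-$ or $S$, according as $x_{j-1}x_j$ is $00$, $01$, $10$ or $11$. In \cite{AK1} one writes $S\bullet x:=\Phi_S(x)$, and the basic intervals are indexed by the set $\Lambda$ of all $\bullet$-products of Farey words.

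\begin{lemma}
For $\psi\in\cS M$, define the word $S_\psi$ by $\psi(1)1=1S_\psi$. Then $\Phi_{S_\psi}(x)=\si\psi(x_0x)$ for all $x\in\Sigma$, and $\Lambda=\set{S_\psi:\psi\in\cS M}$.
\end{lemma}

\begin{proof}
Write $S=S_\psi$ and define $A$ by $\psi(0)0=0A$. Since $\psi$ ends in $M$, the words $\psi(0)$ and $\psi(1)$ are cyclic permutations of each other, and hence so are $A$ and $S$. As $A^\f=\de(\beta_\ell^\psi)$, the word $A$ is the largest one. Deleting the first digit of $\psi(i)$ and appending the digit $j$ gives $A,A^+,S^-,S$ for $ij=00,01,10,11$ respectively. This proves the first assertion. Applied to the word $1S_\chi=\chi(1)1$, it also gives $S_\psi\bullet S_\chi=S_{\psi\chi}$ for $\chi\in\cS M$.

Next, $S_M=01$, $S_{R\chi}=R(S_\chi)$ and $S_{L\chi}=L'(S_\chi)$, the last because $0L(w)=L'(w)0$ for every word $w$. So the Farey words are the $S_\chi$ for which $\chi\in\cS M$ contains just one $M$. Every element of $\cS M$ is a product of such $\chi$, and the lemma follows.
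\end{proof}

With $S=S_\psi$, Definition \ref{def:basic} now reads
\[
\de(\beta_\ell^\psi)=A^\f,\qquad\de(\beta_*^\psi)=A^+S^-A^\f,\qquad\de(\beta_r^\psi)=A^+S^\f,
\]
as in \cite{AK1}. Theorem \ref{main:2}(i) says that $\tau(\beta)=\pi_\beta(S^-A^\f)$ on $I^\psi$, and \eqref{eq:jump} says that $\tau$ jumps from $\pi_\beta(S0^\f)$ to $\pi_\beta(S^\f)$ at $\beta=\beta_r^\psi$. These are Theorem 2 and Proposition 1.9 of \cite{AK1}.

A base $\beta$ outside the basic intervals lies in $[\beta_\ell^\psi,\beta_r^\psi]$ exactly when its address begins with $\psi$. So the exceptional sets $E$, $E^S$ and $E_\f$ in the partition of \cite[Theorem 3]{AK1} correspond to the following three cases.

\medskip
{\bf Case I.} The address $\om$ contains no $M$. Each of $L$ and $R$ maps a pair of words of the form $(01c,10c)$ to another such pair. Hence $\om(01)=01c$ and $\om(10)=10c$ for some $c\in\Sigma$. Thus $\de(\beta)=1c$ and $\tau(\beta)=\pi_\beta(0c)=1-1/\beta$.

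\medskip
{\bf Case II.} The address is $\psi\om$, where $\psi\in\cS M$ and $\om$ contains no $M$. Then $\om$ is the address of a base $\hat\beta$ as in Case I, say with $\de(\hat\beta)=1c$. With $S=S_\psi$ we get $\de(\beta)=\si\psi(01c)=\Phi_S(1c)$ and $\tau(\beta)=\pi_\beta(\si\psi(10c))=\pi_\beta(\Phi_S(0c))$. This is \cite[Proposition 6.2]{AK1}.

\medskip
{\bf Case III.} The address $\om$ has infinitely many prefixes $\psi_1,\psi_2,\ldots$ in $\cS M$. Then $\si\om(10)$ begins with $S_{\psi_k}^-$ for every $k$, so $\tau(\beta)=\lim_k\pi_\beta(S_{\psi_k}0^\f)$. This is \cite[Proposition 6.3]{AK1}.

\begin{thebibliography}{99}

\bibitem{AK1} P.~Allaart and D.~Kong, Critical values for the $\beta$-transformation with a hole at $0$, \emph{Ergodic Theory Dynam. Systems} 43 (2023), 1785--1828.

\bibitem{AK2} P.~Allaart and D.~Kong, The $\beta$-transformation with a hole at $0$: the general case, arXiv:2411.03516.

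\bibitem{BK} C.~Baiocchi and V.~Komornik, Greedy and quasi-greedy expansions in non-integer bases, arXiv:0710.3001.

\bibitem{CIT} C.~Carminati, S.~Isola and G.~Tiozzo, Continued fractions with $SL(2,\mathbb Z)$-branches: combinatorics and entropy, \emph{Trans. Amer. Math. Soc.} 370 (2018), 4927--4973.

\bibitem{F} K.~Falconer, \emph{Fractal Geometry: Mathematical Foundations and Applications}, Wiley, Chichester, 1990.

\bibitem{GS} P.~Glendinning and N.~Sidorov, The doubling map with asymmetrical holes, \emph{Ergodic Theory Dynam. Systems} 35 (2015), 1208--1228.

\bibitem{H} F.~Hofbauer, On intrinsic ergodicity of piecewise monotonic transformations with positive entropy, \emph{Israel J. Math.} 34 (1979), 213--237.

\bibitem{KKLL} C.~Kalle, D.~Kong, N.~Langeveld and W.~Li, The $\beta$-transformation with a hole at $0$, \emph{Ergodic Theory Dynam. Systems} 40 (2020), 2482--2514.

\bibitem{KSZ} V.~Komornik, W.~Steiner and Y.~Zou, Unique double base expansions, arXiv:2209.02373.

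\bibitem{LM} R.~Labarca and C.~G.~Moreira, Essential dynamics for Lorenz maps on the real line and the lexicographical world, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 23 (2006), 683--694.

\bibitem{MM} C.~Mauduit and C.~G.~Moreira, Generalized Hausdorff dimensions of sets of real numbers with zero entropy expansion, \emph{Ergodic Theory Dynam. Systems} 32 (2012), 1073--1089.

\bibitem{MS} M.~Misiurewicz and W.~Szlenk, Entropy of piecewise monotone mappings, \emph{Studia Math.} 67 (1980), 45--63.

\bibitem{P} W.~Parry, On the $\beta$-expansions of real numbers, \emph{Acta Math. Acad. Sci. Hungar.} 11 (1960), 401--416.

\bibitem{PY} G.~Pianigiani and J.~A.~Yorke, Expanding maps on sets which are almost invariant: decay and chaos, \emph{Trans. Amer. Math. Soc.} 252 (1979), 351--366.

\bibitem{R} P.~Raith, Continuity of the Hausdorff dimension for invariant subsets of interval maps, \emph{Acta Math. Univ. Comenian.} 63 (1994), 39--53.

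\bibitem{T} G.~Tiozzo, Topological entropy of quadratic polynomials and dimension of sections of the Mandelbrot set, \emph{Adv. Math.} 273 (2015), 651--715.

\bibitem{U} M.~Urba\'nski, On Hausdorff dimension of invariant sets for expanding maps of a circle, \emph{Ergodic Theory Dynam. Systems} 6 (1986), 295--309.

\end{thebibliography}

\end{document}
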